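\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[left=2.5cm, right=2.5cm, top=2.5cm, bottom=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\W}{\mathsf{W}_1}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
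\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks
\title{Optimal Wasserstein rates for Vanilla GANs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{center}
\begin{minipage}{0.8\textwidth}
Vanilla GANs with a Lipschitz discriminator are known to estimate a distribution of latent dimension $d^*\ge3$ at the Wasserstein rate $n^{-1/(2d^*)}$, the square root of the rate of Wasserstein GANs. We identify the cause of this loss and remove it, keeping the logistic objective and a fixed Lipschitz constant of the discriminator. Our main tool bounds the Wasserstein distance linearly by the Vanilla GAN loss and by the slope of this loss under a reweighting of the generated distribution. We deduce oracle inequalities that are linear in the approximation error and in the stochastic error. They hold for Lipschitz balls of generators, for most radii as well as for a data-driven radius, and for any class of uniformly Lipschitz generators preceded by a layer with $O(\sqrt n)$ trainable weights. As a consequence, Vanilla GANs built from ReLU networks with $O(n)$ weights attain the minimax rate $n^{-1/d^*}$. A matching lower bound shows that the order $\sqrt n$ is necessary, and that the square root cannot be removed for arbitrary generator classes.
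\end{minipage}
\end{center}

\section{Introduction}
\textit{Generative Adversarial Networks} (GANs) learn an unknown distribution $\P^*$ by training a generator $G$, which transforms a latent random variable $Z$, against a discriminator $D$. In the original form of \cite{goodfellow}, the \textit{Vanilla GAN}, the two play the game
\begin{equation}\label{eq:GAN}
\inf_{G\in\cG}\sup_{D\in\mathcal D}\E\big[\log D(X)+\log\big(1-D(G(Z))\big)\big].
\end{equation}
The \textit{Wasserstein GAN} of \cite{arjovsky} minimizes the Wasserstein distance $\W$ instead. Suppose that it is trained on the empirical distribution $\P_n$ of $n$ observations. By the triangle inequality its error is at most twice
\begin{equation}\label{eq:En}
\cE_n(\cG)\coloneqq\inf_{G\in\cG}\W(\P^*,\P^{G(Z)})+\W(\P_n,\P^*),
\end{equation}
the sum of an approximation error and a stochastic error.

For Vanilla GANs no such argument is available. \cite{kunkel} showed that a Lipschitz constraint on the discriminator nevertheless leads to a guarantee in Wasserstein distance. Their main result (Theorem~4.1 there) states that the empirical risk minimizer $\hat G_n$ satisfies
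\begin{equation}\label{eq:KT}
\W(\P^*,\P^{\hat G_n(Z)})\le c\big(\cE_n(\cG)+\sqrt{\cE_n(\cG)}\big).
\end{equation}
For latent dimension $d^*\ge3$ they obtain the rate $n^{-1/(2d^*)}$, and with ReLU discriminators the rate $n^{-\alpha/(2d^*)}$ for any $\alpha<1$. The minimax rate is $n^{-1/d^*}$. They take this gap as an indication that Vanilla GANs are statistically inferior to Wasserstein GANs, and they ask for conditions under which faster rates hold.

\paragraph{Our contribution.}
We show that the square root in \eqref{eq:KT} is governed by the ability of the generator class to reweight its own distributions. We quantify this ability by a \textit{resolution} $h$ and prove
\begin{equation}\label{eq:intro}
\W(\P^*,\P^{\hat G_n(Z)})\le c\big(\cE_n(\cG)+h\sqrt{\cE_n(\cG)}\big).
\end{equation}
Every class has a resolution of order one, so \eqref{eq:intro} contains \eqref{eq:KT}. Placing a ReLU layer with $m^{d^*}$ trainable weights in front of an arbitrary class of uniformly Lipschitz generators gives $h$ of order $1/m$. For $d^*\ge3$ the resulting rate is
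\[
n^{-1/d^*}+m^{-1}n^{-1/(2d^*)},
\]
and we prove that this is the exact worst-case rate for every $m$. The case $m=1$ shows that \eqref{eq:KT} cannot be improved without an assumption on $\cG$. With $m^{d^*}\asymp\sqrt n$ the oracle inequality becomes linear and the rate becomes optimal.

For the class of all $R$-Lipschitz generators no extra layer is needed. The unmodified empirical risk minimizer satisfies a linear oracle inequality for most radii $R$, and a suitable radius can be read off from the training losses. This is not a consequence of overfitting: such generators cannot in general interpolate the sample.

Both results carry over to ReLU networks. In comparison with \citet[Corollary~5.4]{kunkel}, the rate improves from $n^{-\alpha/(2d^*)}$ to $n^{-1/d^*}$, the exponent of the misspecification error improves from $\alpha/2$ to one, and a discriminator with $O(n)$ weights is sufficient.

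\paragraph{Related work.}
Vanilla GANs have been analyzed in Jensen-Shannon divergence by \cite{biau} and \cite{puchkin}. The latter obtain nearly optimal rates for smooth densities, a setting that excludes singular distributions. For Wasserstein GANs, rates governed by the latent or intrinsic dimension are due to \cite{schreuder}, \cite{huang} and \cite{chakraborty}, among others, and \cite{stephanovitch} exploit additional smoothness. \cite{birrell25} proves error bounds for GANs with nonlinear objectives. These are stated in the training divergence itself, and converting them to $\W$ by a comparison of distances costs the same square root. To our knowledge, \eqref{eq:KT} has remained the best Wasserstein oracle inequality for Vanilla GANs that covers singular distributions.

Restricted $f$-divergences are infimal convolutions of an $f$-divergence and an integral probability metric \citep{liu,farnia,birrell22}. Building on this duality, \cite{husain} show that a model which is \textit{reweighted by the optimal discriminator} is close to the data in the integral probability metric, and they derive generalization bounds for this refined model. Our Lemma~\ref{lem:opt} is a linearized version of that principle for the logistic parametrization. Our theorems concern the trained generator itself, and Theorem~\ref{thm:lower} shows that the difference matters. Reweighting is also used in practice, through rejection sampling \citep{azadi} or latent importance weights \citep{issenhuth}.

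There are two degenerate ways around the square root. If the Lipschitz constant of the discriminator tends to zero, the logistic loss becomes linear \citep{qin} and one is effectively training a Wasserstein GAN. If the generator can reproduce $\P_n$, as in the analysis of \cite{huang}, the training loss vanishes and the estimator is the empirical measure. We use neither.

Several of our tools are borrowed. The extra layer is a variant of the space-filling sawtooth maps of \cite{bailey} and \cite{perekrestenko}. The averaging over radii is an instance of the monotonicity trick of \cite{struwe}. We combine it with the transformation of \cite{rosenblatt}, which \cite{asatryan} have used for GANs. Our networks implement the extension formula of \cite{mcshane}, as is customary in semi-discrete optimal transport.

\paragraph{Outline.}
Section~\ref{sec:setting} fixes the setting. Section~\ref{sec:compare} contains the comparison of the two distances, from which the oracle inequalities of Section~\ref{sec:oracle} follow. Section~\ref{sec:nn} treats ReLU networks, Section~\ref{sec:lower} gives the lower bounds, and Section~\ref{sec:discussion} discusses what remains open. The proofs are collected in Appendix~\ref{sec:proofs}.

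\section{The setting and the Vanilla GAN distance}\label{sec:setting}
The sample space $\cX=[0,1]^d$ carries the norm $|\cdot|_p$ for some $p\in[1,\infty]$, and $\Delta\coloneqq d^{1/p}$ is its diameter. We write $\Lip(L,B)$ for the set of $L$-Lipschitz functions $\cX\to[-B,B]$ and put $\Lip(L)=\Lip(L,\infty)$. For a measure $\P$ we abbreviate $\P f=\P[f]=\int f\,\mathrm d\P$, and $g\P$ is the measure with $\P$-density $g$. The Wasserstein distance of two probability measures on $\cX$ is
\[
\W(\P,\Q)=\sup_{f\in\Lip(1)}(\P-\Q)f .
\]
By the Arzel\`a-Ascoli theorem the supremum is attained. A maximizer with $\Q f=0$ is called a \textit{potential} for $(\P,\Q)$. It satisfies $|f|\le\Delta$.

The observations $X_1,\dots,X_n$, $n\ge2$, are i.i.d.\ with law $\P^*$. The latent variable $Z$ has the uniform distribution $\U$ on $\cZ=[0,1]^{d^*}$. A generator is a measurable map $G\colon\cZ\to\cX$, and $\P^{G(Z)}$ is the law of $G(Z)$. We set $\|G-G'\|_\infty=\sup_z|G(z)-G'(z)|_p$ and denote the Lipschitz ball of radius $M$ by
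\[
\cL(M)\coloneqq\big\{G\colon\cZ\to\cX\ \big|\ |G(z)-G(z')|_p\le M|z-z'|_\infty\text{ for all }z,z'\big\}.
\]

Following \cite{kunkel}, we write $D=(1+e^{-W})^{-1}$ in \eqref{eq:GAN} and add $\log4$. The objective and the \textit{Vanilla GAN distance} for a class $\mathcal W$ of functions $W\colon\cX\to\R$ are then
\[
\Phi_{\P,\Q}(W)\coloneqq\P[\psi(W)]+\Q[\psi(-W)],\qquad\V_{\mathcal W}(\P,\Q)\coloneqq\sup_{W\in\mathcal W}\Phi_{\P,\Q}(W),\qquad\text{where }\psi(x)\coloneqq\log\frac2{1+e^{-x}}.
\]
Throughout, $L>0$ and $B\in(0,\infty]$ are fixed, $b\coloneqq\min(B,L\Delta)$ and $\V\coloneqq\V_{\Lip(L,B)}$. We will use the following elementary properties.

\begin{lemma}\label{lem:basic}
The supremum defining $\V(\P,\Q)$ is attained by some $W$ with $|W|\le b$. Moreover,
\[
0\le\V(\P,\Q)\le\frac L2\W(\P,\Q)\qquad\text{and}\qquad|\V(\P,\Q)-\V(\P',\Q')|\le L\big(\W(\P,\P')+\W(\Q,\Q')\big).
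\]
\end{lemma}

We allow for an optimization error $\delta\in[0,1]$ and call $\hat G_n\in\cG$ a \textit{$\delta$-minimizer over $\cG$} if
\begin{equation}\label{eq:erm}
\V(\P_n,\P^{\hat G_n(Z)})\le\inf_{G\in\cG}\V(\P_n,\P^{G(Z)})+\delta.
\end{equation}
For compact $\cG$ and $\delta=0$ this is the estimator in \eqref{eq:KT}. Minimizers are assumed to be chosen measurably whenever we integrate.

\section{From Vanilla to Wasserstein without a square root}\label{sec:compare}
\citet[Theorem~3.2]{kunkel} bound $\V$ from below by a multiple of $\min(\W,\W^2)$. The square cannot be avoided: multiplying a measure by a density $1+tf$ with $f$ Lipschitz typically moves it by order $t$ in $\W$, but only by order $t^2$ in $\V$. In this example, however, the \textit{derivative} of $\V$ with respect to $t$ has the same order as $\W$. The next theorem shows that the value and such a derivative together always control $\W$. Put
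\[
K\coloneqq\frac4L+\frac{4\Delta}B+6\Delta+8\Delta b .
\]

\begin{theorem}\label{thm:compare}
Let $\P,\Q$ be probability measures on $\cX$ and let $f$ be a potential for $(\P,\Q)$. Let $u$ be measurable with $|u|\le\Delta$, $\Q u=0$ and $\|u-f\|_{L^2(\Q)}\le h\le\Delta$. Then for all $t\in(0,1/K]$
\[
\W(\P,\Q)\le K\,\V(\P,\Q)+4h\sqrt{\V(\P,\Q)}+\frac2t\Big(\V(\P,\Q)-\V\big(\P,(1+tu)\Q\big)\Big)_++7\Delta^2t .
\]
\end{theorem}

The choice $u=0$, $h=\Delta$, $t\to0$ recovers the lower bound of Kunkel and Trabs, up to constants and for every $L>0$. For $u=f$ we may take $h=0$, and the square root disappears. Hence, whenever $\W(\P,\Q)$ is much larger than $\V(\P,\Q)$, a Lipschitz reweighting of $\Q$ decreases the loss. A minimizer over a class that contains this reweighting cannot be in that situation.

\section{Linear oracle inequalities in Wasserstein distance}\label{sec:oracle}
Theorem~\ref{thm:compare} suggests measuring how accurately a generator class can carry out Lipschitz reweightings.

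\begin{definition}\label{def:res}
A class $\cG$ has \textit{resolution} $h\in[0,\Delta]$ if for every $G\in\cG$, with $\Q=\P^{G(Z)}$, and every $f\in\Lip(1)$ with $\Q f=0$ there is a measurable $u$ such that $|u|\le\Delta$, $\Q u=0$, $\|u-f\|_{L^2(\Q)}\le h$ and
\[
(1+tu)\Q\in\{\P^{G'(Z)}:G'\in\cG\}\qquad\text{for all }t\in[0,1/(2\Delta)].
\]
\end{definition}

Taking $u=0$ shows that every class has resolution $\Delta$. Recall $\cE_n$ from \eqref{eq:En}.

\begin{theorem}\label{thm:oracle}
If $\cG$ has resolution $h$, then every $\delta$-minimizer $\hat G_n$ over $\cG$ satisfies
\[
\W(\P^*,\P^{\hat G_n(Z)})\le c\big(\cE_n(\cG)+h\sqrt{\cE_n(\cG)}+\sqrt\delta\big)
\]
with a constant $c$ depending only on $L,B$ and $\Delta$.
\end{theorem}

The bound holds for every sample, and its proof does not use that $Z$ is uniform. Since $2h\sqrt{\cE_n}\le h^2+\cE_n$, the resolution only has to be as small as the \textit{square root} of the desired accuracy. This makes it inexpensive to achieve, as we show next.

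Let $m\in\mathbb N$ and $N=m^{d^*}$. For a probability vector $w\in(0,1]^N$ let $\theta_w\colon[0,1]\to[0,1]$ be the piecewise linear interpolation of the points $(w_1+\dots+w_j,\,j/N)$, $j=0,\dots,N$. With the sawtooth function $\Lambda(x)=2\dist(x,\mathbb Z)$ we define $S\colon\cZ\to\cZ$ by
\[
S_1(y)=\Lambda(m^{d^*-1}y_1),\qquad S_i(y)=\Lambda(m^{d^*-i}y_1+y_i/m)\quad\text{for }i=2,\dots,d^*.
\]
The \textit{latent layer} is the map $T_w(z)\coloneqq S(\theta_w(z_1),z_2,\dots,z_{d^*})$. It assigns the masses $w_1,\dots,w_N$ to $N$ small pieces of the latent space. For a class $\cH$ of generators we set
\[
\cH^{(m)}\coloneqq\{H\circ T_w: H\in\cH,\ w\in(0,1]^N,\ w_1+\dots+w_N=1\}.
\]

\begin{lemma}\label{lem:layer}
The map $T_w$ is a ReLU network with three hidden layers and $O(d^*m^{d^*})$ nonzero weights. Every distribution generated by $\cH$ is also generated by $\cH^{(m)}$. If $\cH\subseteq\cL(M)$, then $\cH^{(m)}$ has resolution $\min(4M/m,\Delta)$.
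\end{lemma}

To state rates, we write
\[
r_n\coloneqq\begin{cases}n^{-1/d^*},&d^*>2,\\ n^{-1/2}(\log n)^{1/2},&d^*=2,\\ n^{-1/2},&d^*=1.\end{cases}
\]
The empirical measure $\U_n$ of $n$ independent uniform points in $\cZ$ satisfies $\E[\W(\U_n,\U)]\le c(d^*)r_n$, see \cite{dudley} and, for $d^*=2$, \cite{akt}.

\begin{corollary}\label{cor:layer}
Let $\cH\subseteq\cL(M)$ be nonempty and let $\hat G_n$ be a $\delta$-minimizer over $\cH^{(m)}$. Then
\begin{equation}\label{eq:layer}
\W(\P^*,\P^{\hat G_n(Z)})\le c\big(\cE_n(\cH)+m^{-1}\sqrt{\cE_n(\cH)}+\sqrt\delta\big).
\end{equation}
If $m^{d^*}\ge\sqrt n$ and $\delta\le r_n^2$, then
\[
\E\big[\W(\P^*,\P^{\hat G_n(Z)})\big]\le c\inf_{H\in\cH}\W(\P^*,\P^{H(Z)})+c\,r_n .
\]
The constant $c$ depends only on $L,B,\Delta,M$ and $d^*$.
\end{corollary}

This is the guarantee that one has for the Wasserstein GAN over $\cH$. The class $\cH$ may be as small as we like. If it is a fixed parametric family, the whole generator has only $O(\sqrt n)$ parameters. Note also that for fixed $H$ the loss is convex in $w$.

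\medskip

We now turn to Lipschitz balls, without a latent layer. Reweighting a distribution generated by $\cL(R)$ may require a slightly larger radius, so the slope in Theorem~\ref{thm:compare} is controlled by the decrease of the minimal loss as $R$ grows. The minimal loss is nonnegative and monotone in $R$. Once it is small, it cannot decrease quickly at many radii. In view of Section~\ref{sec:nn} we allow for subclasses $\cG_R\subseteq\cL(R)$ that are \textit{$\delta$-dense}, meaning that each $G\in\cL(R)$ is within $\|\cdot\|_\infty$-distance $\delta$ of an element of $\cG_R$. The basic case is $\cG_R=\cL(R)$ and $\delta=0$.

\begin{theorem}\label{thm:ball}
Let $M\ge1$ and let $\cG_R$ be $\delta$-dense in $\cL(R)$ for each $R\in[M,2M]$. The following holds with a constant $c$ depending only on $L,B$ and $\Delta$.
\begin{enumerate}
\item[(i)] If $\hat G_{n,R}$ is a $\delta$-minimizer over $\cG_R$ for each $R$, then
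\[
\frac1M\int_M^{2M}\W(\P^*,\P^{\hat G_{n,R}(Z)})\,\mathrm dR\le cM\big(\cE_n(\cL(M))+\sqrt\delta\big).
\]
\item[(ii)] If the pair $(\hat R,\hat G_n)$ minimizes
\begin{equation}\label{eq:select}
\frac{M}{2M-R}\,\V(\P_n,\P^{G(Z)})\qquad\text{over }R\in[M,2M),\ G\in\cG_R
\end{equation}
up to an additive error $\delta$, then
\[
\W(\P^*,\P^{\hat G_n(Z)})\le cM\big(\cE_n(\cL(M))+\sqrt\delta\big).
\]
\end{enumerate}
\end{theorem}

In the basic case, part (i) concerns exactly the estimator of \cite{kunkel}. By Markov's inequality it satisfies a linear oracle inequality with constant $cM/\gamma$ for all radii in $[M,2M]$ except a fraction $\gamma$. Part (ii) avoids the exceptional radii by using nothing but the training losses.

\section{Vanilla GANs with ReLU networks}\label{sec:nn}
From now on let $p=\infty$, so that $\Delta=1$. Error bounds in the Wasserstein distance for another $p$ follow at the cost of a factor $d^{1/p}$. For $s\ge1$ let $\cN(s)$ be the set of feedforward ReLU networks, with the appropriate input and output dimensions, that have at most $C\log(2s)$ layers and at most $Cs$ neurons and nonzero weights. Here $C$ is a sufficiently large constant depending only on $d$ and $d^*$.

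\cite{kunkel} approximate every Lipschitz discriminator by a network of bounded H\"older norm, which is the origin of their exponent $\alpha$. Since $\P_n$ is discrete, such an approximation can be dispensed with.

\begin{lemma}\label{lem:nn}
\begin{enumerate}
\item[(i)] For $\mathcal W=\cN(n)\cap\Lip(L,B)$ we have $\V_{\mathcal W}(\P_n,\Q)=\V(\P_n,\Q)$ for every probability measure $\Q$ on $\cX$.
\item[(ii)] For all $R>0$ and $s\ge1$ the class $\cN(s)\cap\cL(R)$ is $Rs^{-1/d^*}$-dense in $\cL(R)$.
\end{enumerate}
\end{lemma}

The networks in the proof are maxima of cones $x\mapsto a-L|x-x_0|_\infty$, so their Lipschitz constant is enforced by the architecture. Combining the lemma with Section~\ref{sec:oracle} gives our rate of convergence.

\begin{corollary}\label{cor:nn}
Let $M\ge1$. Train a Vanilla GAN with discriminator class $\mathcal W=\cN(n)\cap\Lip(L,B)$ and optimization error at most $r_n^2$ in one of the following ways:
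\begin{enumerate}
\item[(a)] by \eqref{eq:erm} over $\cH^{(m)}$, where $\cH=\cN(n)\cap\cL(M)$ and $m=\lceil n^{1/(2d^*)}\rceil$;
\item[(b)] by \eqref{eq:select} with $\cG_R=\cN(n^2)\cap\cL(R)$.
\end{enumerate}
Then, with a constant $c$ depending only on $L,B,M$ and $d^*$,
\[
\E\big[\W(\P^*,\P^{\hat G_n(Z)})\big]\le c\,r_n+c\inf_{G^*\in\cL(M)}\W(\P^*,\P^{G^*(Z)}).
\]
\end{corollary}

In (a) both players are ReLU networks with $O(\log n)$ layers and $O(n)$ weights. The ambient dimension enters their size only through the constant $C$, and it does not enter $c$. For $d^*\ge2$ the rate is also faster than the rate $n^{-\alpha/d^*}$ which \citet[Theorem~6.1]{kunkel} obtain for Wasserstein-type GANs.

\section{Lower bounds}\label{sec:lower}
We keep $p=\infty$. The first result shows that the square root term in \eqref{eq:layer} is a property of the estimator, even when the true generator belongs to the class.

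\begin{theorem}\label{thm:lower}
Let $d=d^*\ge3$ and $\P^*=\U$. There are $M\ge1$ and $c>0$, depending only on $d^*,L$ and $B$, with the following property. For all integers $n,m$ with $1\le m\le c\,n^{1/(2d^*)}$ there is a deterministic compact class $\cH\subseteq\cL(M)$ containing the identity such that, with probability at least $1/2$, every $\delta$-minimizer $\hat G_n$ over $\cH^{(m)}$ with $\delta\le c\,n^{-1/d^*}$ satisfies
\[
\W(\P^*,\P^{\hat G_n(Z)})\ge c\,m^{-1}n^{-1/(2d^*)}.
\]
\end{theorem}

The classes $\cH^{(1)}$ and $\cH$ generate the same distributions. Hence the rate $n^{-1/(2d^*)}$ of Kunkel and Trabs is sharp over arbitrary compact classes. It is the same rate that \cite{birge} found for minimum contrast estimators over large models. The theorem also shows that the order $\sqrt n$ in Corollary~\ref{cor:layer} cannot be lowered.

Next we confirm that Theorem~\ref{thm:ball} and Corollary~\ref{cor:nn}(b) do not rest on interpolation.

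\begin{proposition}\label{prop:nocopy}
Let $d=d^*\ge3$, $\P^*=\U$ and $R\ge1$. There is $c>0$ such that for all sufficiently large $n$, with probability at least $3/4$,
\[
\inf_{G\in\cL(R)}\V(\P_n,\P^{G(Z)})\ge c\,n^{-1/d^*}.
\]
\end{proposition}

Thus a bound by the square root of the training loss cannot give more than $n^{-1/(2d^*)}$ for these estimators. By Lemma~\ref{lem:basic} they also stay at Wasserstein distance of order $n^{-1/d^*}$ from $\P_n$, a property advocated by \cite{vardanyan}.

Finally, we record the minimax lower bound. Results of this kind are well known, see e.g.\ \cite{tang}. We include the short proof for our model.

\begin{proposition}\label{prop:minimax}
Let $d\ge d^*$ and $M\ge3/2$. There is $c=c(d^*)>0$ such that every estimator $\hat\P$ satisfies $\E[\W(\P^*,\hat\P)]\ge c\,n^{-1/d^*}$ for some $\P^*=\P^{G^*(Z)}$ with $G^*\in\cL(M)$.
\end{proposition}

For $d^*\ge3$ the rate in Corollary~\ref{cor:nn} is therefore optimal, without logarithmic factors. Moreover, for large $M$ the worst-case rate of the estimator from Corollary~\ref{cor:layer} with $\delta\le r_n^2$, over well-specified classes $\cH\subseteq\cL(M)$, is $n^{-1/d^*}+m^{-1}n^{-1/(2d^*)}$ for every $m$.

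\section{Discussion and limitations}\label{sec:discussion}
With a Lipschitz discriminator, the logistic loss does not prevent optimal estimation in Wasserstein distance. Its weakness is that it charges only quadratically for smooth errors in the distribution of mass. In a rigid generator class the minimizer may accept such an error in exchange for a better fit to the fine structure of the sample. If the class can reweight, the error is corrected during training.

Several questions remain. Theorem~\ref{thm:ball} covers most radii and a data-driven radius, and we do not know whether it holds for every fixed radius. Theorem~\ref{thm:lower} is restricted to $d^*\ge3$, and for $d^*=2$ a factor $\sqrt{\log n}$ separates $r_n$ from Proposition~\ref{prop:minimax}. Our constructions use a uniform latent distribution and do not exploit smoothness of $G^*$ beyond Lipschitz continuity. Corollary~\ref{cor:nn} concerns Lipschitz-constrained networks and makes no claim about the H\"older-constrained discriminators of \cite{kunkel}. As in their work, expectations over $Z$ are computed exactly. Lastly, we quantify the effect of an optimization error but do not show that a training algorithm reaches the required accuracy.

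\appendix
\section{Appendix}\label{sec:proofs}
We abbreviate $k=d^*$ and $\kappa(x)=\log\cosh(x/2)$. Then $\kappa'(x)=\frac12\tanh(x/2)$, $0\le\kappa(x)\le x^2/8$ and $\psi(x)=x/2-\kappa(x)=\log(1+\tanh(x/2))$. In particular,
\begin{equation}\label{eq:Phi}
\Phi_{\P,\Q}(W)=\tfrac12(\P-\Q)W-(\P+\Q)[\kappa(W)]\ \ge\ \tfrac12(\P-\Q)W-\tfrac14\|W\|_\infty^2 .
\end{equation}

\subsection{Proof for Section~\ref{sec:setting}}
\begin{proof}[Proof of Lemma~\ref{lem:basic}]
If $W\in\Lip(L,B)$ has no zero, it has constant sign. Shifting it towards zero by $\min|W|$ keeps it in $\Lip(L,B)$, leaves $(\P-\Q)W$ unchanged and decreases $\kappa(W)$. By \eqref{eq:Phi} we may thus restrict the supremum to functions with a zero. These lie in the compact set $\Lip(L,b)$, on which $\Phi_{\P,\Q}$ is continuous. The first two inequalities follow from $\Phi_{\P,\Q}(0)=0$ and $\kappa\ge0$. The last one holds because $\psi$ is $1$-Lipschitz, so that $\psi(\pm W)\in\Lip(L)$.
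\end{proof}

\subsection{Proofs for Section~\ref{sec:compare}}
We first extract what we need from the optimality of the discriminator. Let $K_0\coloneqq4/L+4\Delta/B+2\Delta$, so that $K=K_0+4\Delta+8\Delta b$.

\begin{lemma}\label{lem:opt}
Let $W$ maximize $\Phi_{\P,\Q}$ over $\Lip(L,B)$ and put $\tau=\tanh(W/2)$. Then
\[
(\P+\Q)[\tau^2]\le2\V(\P,\Q)\qquad\text{and}\qquad\big|\P f-\Q[(1+2\tau)f]\big|\le K_0\V(\P,\Q)\quad\text{for all }f\in\Lip(1,\Delta).
\]
\end{lemma}
\begin{proof}
By \eqref{eq:Phi}, twice the derivative of $\Phi_{\P,\Q}$ at $W$ in a bounded direction $g$ is
\[
\mathcal A(g)\coloneqq\P[(1-\tau)g]-\Q[(1+\tau)g].
\]
The set $\Lip(L,B)$ is convex and symmetric, so the optimality of $W$ gives
\begin{equation}\label{eq:foc}
|\mathcal A(g)|\le\mathcal A(W)\qquad\text{for all }g\in\Lip(L,B).
\end{equation}
We have $2x\tanh x-2\log\cosh x\ge\tanh^2x$ on $\R$. Indeed, both sides are even and vanish at zero, and their derivatives are $2x/\cosh^2x$ and $2\tanh x/\cosh^2x$. With $x=W/2$ this yields
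\begin{equation}\label{eq:split}
2\V(\P,\Q)=\mathcal A(W)+(\P+\Q)[\tau W-2\kappa(W)]\ge\mathcal A(W)+(\P+\Q)[\tau^2].
\end{equation}
Since $\mathcal A(W)\ge0$, the first claim follows.

For the second claim take $g=(1+\tau)f$. As $|\tau|\le1$ and $\tau\in\Lip(L/2)$, we have $g\in\Lip(2+L\Delta/2,\,2\Delta)$. Hence $2g/K_0\in\Lip(L,B)$. Furthermore,
\[
\mathcal A(g)=\P[(1-\tau^2)f]-\Q[(1+\tau)^2f]=\P f-\Q[(1+2\tau)f]-(\P+\Q)[\tau^2f].
\]
From \eqref{eq:foc}, the bound $|f|\le\Delta\le K_0/2$ and \eqref{eq:split} we conclude
\[
\big|\P f-\Q[(1+2\tau)f]\big|\le\frac{K_0}2\big(\mathcal A(W)+(\P+\Q)[\tau^2]\big)\le K_0\V(\P,\Q).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
Put $\Q_t=(1+tu)\Q$, $V_t=\V(\P,\Q_t)$ and $V_0=\V(\P,\Q)$. Since $t\Delta\le1/2$, the measure $\Q_t$ is a probability measure with $\Q\le2\Q_t$. Let $W$ be an optimal discriminator for the pair $(\P,\Q_t)$ with $|W|\le b$, and let $\tau=\tanh(W/2)$. Lemma~\ref{lem:opt} for this pair gives
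\begin{equation}\label{eq:tau2}
\Q[\tau^2]\le2\Q_t[\tau^2]\le4V_t .
\end{equation}
Because $\Q f=0$ and $|u(1+2\tau)f|\le3\Delta^2$, it also gives
\begin{equation}\label{eq:step1}
\W(\P,\Q)=\P f\le K_0V_t+\Q_t[(1+2\tau)f]\le K_0V_t+2\Q[\tau f]+3\Delta^2t .
\end{equation}

It remains to bound $\Q[\tau f]$. Let $\ell=-\psi(-W)=-\log(1-\tau)$. Using $W$ as a discriminator for $(\P,\Q)$, we get
\begin{equation}\label{eq:step2}
V_0\ge\Phi_{\P,\Q}(W)=\Phi_{\P,\Q_t}(W)+t\Q[u\ell]=V_t+t\Q[u\ell].
\end{equation}
Next, $0\le\ell-\tau\le(\frac12+b)\tau^2$. The lower bound is clear. Where $\tau\le0$, the upper bound follows from $\log(1+x)\ge x-x^2/2$ for $x\ge0$. Where $\tau>0$, we have $\ell-\tau=\sum_{j\ge2}\tau^j/j\le(\frac12+\ell)\tau^2$ and $\ell=\log\frac{1+e^W}2\le b$. Together with the Cauchy-Schwarz inequality, \eqref{eq:tau2} and \eqref{eq:step2}, this shows
\[
\Q[\tau f]=\Q[\tau(f-u)]+\Q[u(\tau-\ell)]+\Q[u\ell]\le2h\sqrt{V_t}+(2+4b)\Delta V_t+\frac{V_0-V_t}t .
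\]
Inserting this into \eqref{eq:step1} leads to
\[
\W(\P,\Q)\le KV_t+4h\sqrt{V_t}+\frac2t(V_0-V_t)+3\Delta^2t .
\]
If $V_t\le V_0$, the claim follows. Otherwise let $x=V_t-V_0>0$. Then $Kx\le x/t$ and $4h\sqrt x\le x/t+4h^2t$. Hence the right-hand side is at most $KV_0+4h\sqrt{V_0}+(4h^2+3\Delta^2)t$, and $h\le\Delta$ completes the proof.
\end{proof}

\subsection{Proofs for Section~\ref{sec:oracle}}
For $x\ge0$ and $t_0>0$ we have
\begin{equation}\label{eq:opt_t}
\inf_{0<t\le t_0}\Big(\frac{2x}t+7\Delta^2t\Big)\le\frac{2x}{t_0}+8\Delta\sqrt x,
\end{equation}
as can be seen by taking $t=\min(t_0,\sqrt x/(2\Delta))$ if $x>0$ and $t\to0$ otherwise.

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
Let $\Q=\P^{\hat G_n(Z)}$ and $\hat V=\V(\P_n,\Q)$. By \eqref{eq:erm}, Lemma~\ref{lem:basic} and the triangle inequality, $\hat V\le\frac L2\cE_n(\cG)+\delta$. Let $f$ be a potential for $(\P_n,\Q)$ and choose $u$ according to Definition~\ref{def:res}. For $t\le1/K$ the measure $(1+tu)\Q$ is generated by $\cG$. Therefore $\hat V-\V(\P_n,(1+tu)\Q)\le\delta$. Theorem~\ref{thm:compare} and \eqref{eq:opt_t} yield
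\[
\W(\P_n,\Q)\le K\hat V+4h\sqrt{\hat V}+2K\delta+8\Delta\sqrt\delta .
\]
Insert the bound on $\hat V$, use $h\le\Delta$ and $\delta\le\sqrt\delta$, and add $\W(\P^*,\P_n)\le\cE_n(\cG)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:layer}]
The function $\theta_w$ is continuous with $N$ linear pieces, and $\Lambda$ has at most $2m^{k-1}+2$ linear pieces on the relevant range. The first hidden layer computes the ReLU functions that make up $\theta_w$ and passes on $z_2,\dots,z_k$. The second holds the nonnegative vector $(\theta_w(z_1),z_2,\dots,z_k)$. The third computes the ReLU functions that make up the $k$ sawtooth functions. This requires $O(kN)$ weights.

Let $C_j=[\frac{j-1}N,\frac jN]\times[0,1]^{k-1}$ and let $\nu_j$ be the image under $S$ of the uniform distribution on $C_j$. By construction $T_w(Z)$ has the law
\[
\nu_w\coloneqq\sum_{j=1}^Nw_j\nu_j .
\]
On $C_j$ each argument of $\Lambda$ in the definition of $S$ varies by at most $2/m$. Thus $S(C_j)$ has $|\cdot|_\infty$-diameter at most $4/m$.

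We claim that $S$ preserves the uniform distribution, that is,
\begin{equation}\label{eq:uniform}
\frac1N\sum_{j=1}^N\nu_j=\U .
\end{equation}
For $Y\sim\U$ write $Y_1=\sum_{l=1}^{k-1}a_lm^{-l}+m^{-(k-1)}\xi_1$, with independent uniform digits $a_l\in\{0,\dots,m-1\}$ and an independent uniform $\xi_1\in[0,1)$. Put $\xi_i=(a_{k-i+1}+Y_i)/m$ for $i\ge2$. Then $\xi_1,\dots,\xi_k$ are independent and uniform, and $\xi_i$ determines $a_{k-i+1}$ almost surely. Modulo one, $m^{k-1}Y_1$ equals $\xi_1$, and $m^{k-i}Y_1+Y_i/m$ equals $\xi_i$ plus a function of $\xi_1,\dots,\xi_{i-1}$. So the $k$ arguments of $\Lambda$ are independent and uniform modulo one. Since $\Lambda$ is $1$-periodic and preserves the uniform law on $[0,1]$, \eqref{eq:uniform} follows. For equal weights, $H\circ T_w$ therefore generates $\P^{H(Z)}$.

Finally, let $G=H\circ T_w$ with $H\in\cL(M)$, let $\Q=\P^{G(Z)}$, and let $f\in\Lip(1)$ with $\Q f=0$. Draw an index $I$ from $w$, then draw $Z'$ from $\nu_I$, and put $X'=H(Z')\sim\Q$. The numbers $f_j=\nu_j[f\circ H]$ satisfy $|f_j|\le\Delta$ and $\sum_jw_jf_j=0$. By the diameter bound, $|f_I-f(X')|\le4M/m$ almost surely. Define $u(x)=\E[f_I\mid X'=x]$, in a version with $|u|\le\Delta$. Then $\Q u=0$ and $|u-f|\le4M/m$ holds $\Q$-almost everywhere. For $t\le1/(2\Delta)$ the weights $w_j'=w_j(1+tf_j)$ are positive and sum to one. For bounded measurable $g$ we have
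\[
\E[g(H(T_{w'}(Z)))]=\E[(1+tf_I)g(X')]=\Q[(1+tu)g].
\]
Hence $H\circ T_{w'}$ generates $(1+tu)\Q$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:layer}]
Lemma~\ref{lem:layer} gives $\cE_n(\cH^{(m)})\le\cE_n(\cH)$, so \eqref{eq:layer} follows from Theorem~\ref{thm:oracle}.

For $G^*\in\cL(M)$, Kantorovich duality allows us to choose i.i.d.\ pairs $(X_i,Z_i)$ with $Z_i\sim\U$ and $\E|X_i-G^*(Z_i)|_p=\W(\P^*,\P^{G^*(Z)})$. We pass from $\P_n$ to the empirical measure of the $G^*(Z_i)$, from there to $\P^{G^*(Z)}$, and then to $\P^*$. This gives
\begin{equation}\label{eq:stoch}
\E[\W(\P_n,\P^*)]\le2\inf_{G^*\in\cL(M)}\W(\P^*,\P^{G^*(Z)})+c(k)Mr_n .
\end{equation}
As $\cH\subseteq\cL(M)$, we get $\E[\cE_n(\cH)]\le3\inf_{H\in\cH}\W(\P^*,\P^{H(Z)})+c(k)Mr_n$. The second claim now follows from $2m^{-1}\sqrt{\cE_n(\cH)}\le m^{-2}+\cE_n(\cH)$ and $m^{-2}\le n^{-1/k}\le2r_n$.
\end{proof}

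The proof of Theorem~\ref{thm:ball} requires a bound on the cost of a reweighting in terms of the Lipschitz constant.

\begin{lemma}\label{lem:rosenblatt}
Let $G\in\cL(R)$, $\Q=\P^{G(Z)}$ and $f\in\Lip(1)$ with $\Q f=0$. For $0<t\le1/(16R)$ the measure $(1+tf)\Q$ is generated by an element of $\cL(R+16R^2t)$.
\end{lemma}
\begin{proof}
Put $\beta=tR\le1/16$. The function $\varrho=1+tf\circ G$ is $\beta$-Lipschitz on $(\cZ,|\cdot|_\infty)$ and has integral one, so $|\varrho-1|\le\beta$. Let $\varrho_i(z_1,\dots,z_i)$ be the marginal density of the first $i$ coordinates, with $\varrho_0=1$. Each $\varrho_i$ is $\beta$-Lipschitz and at least $1/2$. Since $\varrho_{i-1}$ is the average of $\varrho_i$ over $z_i$, we have $|\varrho_i-\varrho_{i-1}|\le\beta$. Therefore $q_i=(\varrho_i-\varrho_{i-1})/\varrho_{i-1}$ is bounded by $2\beta$ and has Lipschitz constant at most $4\beta+4\beta^2\le6\beta$. The conditional distribution functions
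\[
F_i(z)=z_i+\int_0^{z_i}q_i(z_1,\dots,z_{i-1},s)\,\mathrm ds,\qquad i=1,\dots,k,
\]
increase strictly from $0$ to $1$ in $z_i$. They form a triangular bijection $F\colon\cZ\to\cZ$ which maps $\varrho\U$ to $\U$. By the bounds on $q_i$, the map $F-\id$ is $8\beta$-Lipschitz for $|\cdot|_\infty$. Hence $F^{-1}$ has Lipschitz constant at most $(1-8\beta)^{-1}\le1+16\beta$, and $G\circ F^{-1}\in\cL(R+16R^2t)$. This map generates the image of $\varrho\U$ under $G$, which is $(1+tf)\Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
For $R\ge M$ let $v(R)=\inf_{G\in\cL(R)}\V(\P_n,\P^{G(Z)})$. This function is nonnegative and nonincreasing. By Lemma~\ref{lem:basic},
\begin{equation}\label{eq:v}
v(M)\le\frac L2\cE_n(\cL(M))\qquad\text{and}\qquad\inf_{G\in\cG_R}\V(\P_n,\P^{G(Z)})\le v(R)+L\delta\quad\text{for }R\in[M,2M].
\end{equation}
Put $\delta'=(1+L)\delta$, $\lambda=64M^2$ and $t_0=1/(K+32M)$. We apply Theorem~\ref{thm:compare} with $u=f$ and $h=0$, and we use Lemma~\ref{lem:rosenblatt}. For $R\in[M,2M]$, $G\in\cL(R)$ and $t\in(0,t_0]$ this gives
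\begin{equation}\label{eq:ball}
\W(\P_n,\P^{G(Z)})\le K\V(\P_n,\P^{G(Z)})+\frac2t\big(\V(\P_n,\P^{G(Z)})-v(R+\lambda t)\big)_++7\Delta^2t .
\end{equation}

\textbf{Part (i).} By \eqref{eq:v} the loss of $\hat G_{n,R}$ is at most $v(R)+\delta'$. Moreover,
\[
\int_M^{2M}\big(v(R)-v(R+\lambda t)\big)\,\mathrm dR=\int_M^{M+\lambda t}v(R)\,\mathrm dR-\int_{2M}^{2M+\lambda t}v(R)\,\mathrm dR\le\lambda t\,v(M).
\]
Averaging \eqref{eq:ball} over $R$, we see that $\frac1M\int_M^{2M}\W(\P_n,\P^{\hat G_{n,R}(Z)})\,\mathrm dR$ is at most
\begin{equation}\label{eq:ballfinal}
(K+128M)\big(v(M)+\delta'\big)+\frac{2\delta'}t+7\Delta^2t .
\end{equation}
Now use \eqref{eq:opt_t} and \eqref{eq:v}, and add $\W(\P^*,\P_n)$.

\textbf{Part (ii).} Let $\hat V=\V(\P_n,\P^{\hat G_n(Z)})$ and $\mu=M\hat V/(2M-\hat R)\ge\hat V$. Approximate minimality and \eqref{eq:v} give $\mu\le\frac M{2M-R}(v(R)+L\delta)+\delta$ for $R\in[M,2M)$. Hence
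\[
v(R)\ge\frac{2M-R}M\mu-\delta'\qquad\text{for all }R\ge M,
\]
the case $R\ge2M$ being trivial. The choice $R=M$ yields $\mu\le v(M)+\delta'$. The choice $R=\hat R+\lambda t$ yields $\hat V-v(\hat R+\lambda t)\le\lambda t\mu/M+\delta'$. By \eqref{eq:ball}, the distance $\W(\P_n,\P^{\hat G_n(Z)})$ is again at most \eqref{eq:ballfinal}, and we conclude as before.
\end{proof}

\subsection{Proofs for Section~\ref{sec:nn}}
\begin{proof}[Proof of Lemma~\ref{lem:nn}]
We have $\max(x,y)=(x-y)_++y_+-(-y)_+$. By means of a binary tree, the maximum of $q\ge2$ numbers is thus a ReLU network of depth $O(\log q)$ and size $O(q)$. Consequently, a maximum of a constant and of $q$ cones $x\mapsto a_j-L|x-x_j|_\infty$ on $\R^d$ is a network of depth $O(\log(2qd))$ and size $O(qd)$.

(i) Let $W$ be an optimal discriminator for $(\P_n,\Q)$ with $|W|\le b$ and set
\[
W'(x)=\max\Big(-b,\ \max_{i\le n}\big(W(X_i)-L|x-X_i|_\infty\big)\Big).
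\]
Then $W'\in\mathcal W$, $W'\le W$ and $W'(X_i)=W(X_i)$ for all $i$. Since $\psi$ is increasing, $\Phi_{\P_n,\Q}(W')\ge\Phi_{\P_n,\Q}(W)$. The reverse inequality between the two distances is trivial.

(ii) Let $q=\lceil s^{1/k}\rceil$ and let $z_j$ be the centers of the $q^k\le2^ks$ cubes of side $1/q$ that partition $\cZ$. For each coordinate $G_l$ of $G\in\cL(R)$ put $G_l'(z)=\max(0,\max_j(G_l(z_j)-R|z-z_j|_\infty))$. This function is $R$-Lipschitz and satisfies $0\le G_l'\le G_l$. Choosing $z_j$ within distance $1/(2q)$ of $z$ shows $G_l'(z)\ge G_l(z)-R/q$. Because $p=\infty$, we obtain $G'\in\cN(s)\cap\cL(R)$ and $\|G-G'\|_\infty\le R/q$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nn}]
By Lemma~\ref{lem:nn}(i), training with $\V_{\mathcal W}$ is the same as training with $\V$. In case (a), Lemma~\ref{lem:nn}(ii) gives
\[
\inf_{H\in\cH}\W(\P^*,\P^{H(Z)})\le\inf_{G^*\in\cL(M)}\W(\P^*,\P^{G^*(Z)})+2Mr_n,
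\]
and Corollary~\ref{cor:layer} applies. In case (b), the classes $\cG_R$ are $\delta$-dense for $\delta=\min(1,8Mr_n^2)\ge r_n^2$. The claim follows from Theorem~\ref{thm:ball}(ii) and \eqref{eq:stoch}.
\end{proof}

\subsection{Proofs for Section~\ref{sec:lower}}
Throughout this subsection $\eps=n^{-1/k}$, and all distances are taken in $|\cdot|_\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The class $\cH$ will consist of the true generator and of biased generators, one of which fits the sample better. Fix $\eta=1/320$, $A=(32/\eta)^2$ and $t=\sqrt{\eta L\eps}$. The assumption $1\le m\le c\,\eps^{-1/2}$ implies $\eps\le c^2$. By taking $c\le1/2$ small enough we can ensure
\begin{equation}\label{eq:small}
L\eps\le\min(B,1/2),\qquad2A\eps\le1,\qquad\delta<\frac{L\eps}{64},\qquad2A\eps\le\frac t{8\pi m}.
\end{equation}
In particular, $t\le1/2$. We use the measures $\nu_j$ and $\nu_w$ from the proof of Lemma~\ref{lem:layer}.

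\textbf{Step 1} (The loss of the true generator). We show that with probability at least $3/4$
\begin{equation}\label{eq:idloss}
\V(\P_n,\nu_w)\ge L\eps/32\qquad\text{for all }w .
\end{equation}
Define $\rho$ by $n(2\rho)^k=1/4$, so that $\eps/4\le\rho\le\eps$. Let $O_i$ be the open ball of radius $\rho$ around $X_i$. For fixed $j$ the variables $\nu_j(O_i)$ are i.i.d. By Fubini's theorem their mean is at most $1/(4n)$. They are bounded by $N/(4n)$, since $\nu_j\le N\U$ by \eqref{eq:uniform}. Their sum thus has mean at most $1/4$ and variance at most $N/(16n)$. By Chebyshev's inequality it exceeds $1/2$ with probability at most $N/n$. As $N^2/n\le c^{2k}\le1/4$, a union bound over $j$ shows that with probability at least $3/4$ we have $\nu_w(\bigcup_iO_i)\le1/2$ for all $w$. On this event we apply \eqref{eq:Phi} to $W(x)=L(\rho-\min_i|x-X_i|_\infty)_+$ and obtain
\[
\V(\P_n,\nu_w)\ge\frac{L\rho}4-\frac{(L\rho)^2}4\ge\frac{L\rho}8\ge\frac{L\eps}{32}.
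\]

\textbf{Step 2} (A Lipschitz map that fits the sample better). We show that there is $M_0=M_0(k)\ge1$ such that, with probability at least $3/4$, some $F\in\cL(M_0)$ satisfies
\begin{equation}\label{eq:F}
\|F-\id\|_\infty\le2A\eps\qquad\text{and}\qquad\W(\P_n,\P^{F(Z)})\le\eta\eps .
\end{equation}
Let $\mathcal C_j$ be the partition of $\cX$ into dyadic cubes of side $2^{-j}$, and choose $J\ge1$ with $A\eps\le2^{-J}<2A\eps$. Put $\P'=\sum_{C\in\mathcal C_J}\U(C)\P_n(\cdot\mid C)$, where $\P_n(\cdot\mid C)$ is read as $\U(\cdot\mid C)$ if $C$ contains no observation. Let $\Sigma_j=\sum_{C\in\mathcal C_j}|\P_n(C)-\U(C)|$. The Cauchy-Schwarz inequality gives $\E[\Sigma_j]\le2^{jk/2}n^{-1/2}$. Denote by $x^{(j)}$ the center of the cube in $\mathcal C_j$ that contains $x$, and expand $f\in\Lip(1)$ as
\[
f(x)=f(x^{(0)})+\sum_{j=1}^J\big(f(x^{(j)})-f(x^{(j-1)})\big)+\big(f(x)-f(x^{(J)})\big).
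\]
The $j$-th summand is constant on each cube of $\mathcal C_j$ and bounded by $2^{-j-1}$. The last term is bounded by $2^{-J-1}$. The measure $\P'$ agrees with $\U$ on $\mathcal C_j$ for $j\le J$, and $|\P_n-\P'|$ has total mass $\Sigma_J$. Hence
\[
\E[\W(\P_n,\P')]\le\sum_{j=1}^J2^{-j}\E[\Sigma_j]\le4n^{-1/2}2^{J(k/2-1)}\le4A^{1-k/2}\eps\le\frac{\eta\eps}8,
\]
where we used $k\ge3$. By Markov's inequality, $\W(\P_n,\P')\le\eta\eps/2$ with probability at least $3/4$.

Next, for each $\zeta>0$ there is $M_0\ge1$ such that every probability measure on $[0,1]^k$ lies within $\W$-distance $\zeta$ of $\P^{F_0(Z)}$ for some $F_0\in\cL(M_0)$ that fixes the boundary pointwise. Since the set of probability measures is $\W$-compact, it suffices to approximate a single measure by means of a boundary-fixing map with some finite Lipschitz constant. The measure is generated by a measurable map, which can be approximated in $L^1(\U)$ by a Lipschitz map $F_1\colon\cZ\to\cZ$. We then take $F_0=\chi F_1+(1-\chi)\id$, where $\chi\colon\cZ\to[0,1]$ is Lipschitz, vanishes on the boundary and equals one outside a set of small volume.

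We apply this with $\zeta=\eta/(4A)$, after rescaling, to each measure $\P_n(\cdot\mid C)$ with $C\in\mathcal C_J$. Rescaling preserves the Lipschitz constant, and the resulting maps agree on common faces. They therefore define a map $F\in\cL(M_0)$ which sends each closed cube into itself and satisfies $\W(\P',\P^{F(Z)})\le\zeta2^{-J}\le\eta\eps/2$. This proves \eqref{eq:F}.

\textbf{Step 3} (The minimizer is biased). Define
\[
\Psi(z)=\Big(z_1-\frac t{\pi m}\sin(\pi mz_1),\,z_2,\dots,z_k\Big).
\]
This is a $2$-Lipschitz bijection of $\cZ$, and $\Psi(Z)$ has a density $g$ with $|g-1|\le t/(1-t)\le2t$. Let $M=2M_0$ and
\[
\cH\coloneqq\{\id\}\cup\big\{H\in\cL(M):\|H-\Psi\|_\infty\le2A\eps\big\}.
\]
This class is deterministic and compact. With probability at least $1/2$ both \eqref{eq:idloss} and \eqref{eq:F} hold, and we work on this event. Then $H_0=F\circ\Psi\in\cH$. For any discriminator $W$ and $\tau=\tanh(W\circ F/2)$ we have
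\[
\Phi_{\P^{F(Z)},\P^{H_0(Z)}}(W)=\U\big[\log(1+\tau)+g\log(1-\tau)\big]\le\U\Big[\frac{(1-g)^2}{1+g}\Big]\le4t^2 .
\]
Here we used that the integrand is maximal at $\tau=(1-g)/(1+g)$, and then $\log(1+x)\le x$. Lemma~\ref{lem:basic} and \eqref{eq:F} give
\[
\V(\P_n,\P^{H_0(Z)})\le4t^2+L\eta\eps=5\eta L\eps=L\eps/64 .
\]
By \eqref{eq:small}, every $\delta$-minimizer $\hat G_n=H\circ T_w$ over $\cH^{(m)}$ has a loss smaller than $L\eps/32$. In view of \eqref{eq:idloss} this excludes $H=\id$. Thus $\|H-\Psi\|_\infty\le2A\eps$.

\textbf{Step 4} (The weights cannot remove the bias). The function $f(x)=\cos(\pi mx_1)/(\pi m)$ belongs to $\Lip(1)$ and satisfies $\U f=0$. Under $\nu_j$ the first coordinate is $\Lambda(s)$, with $s$ uniform on $[\frac{j-1}m,\frac jm]$. We have $\pi m\Lambda(s)\equiv\pm2\pi ms$ modulo $2\pi$, and $y\mapsto\cos(y-t\sin y)$ is even and $2\pi$-periodic. Using $\cos(y-a)\ge\cos y+a\sin y-a^2/2$, we get for every $j$
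\[
\nu_j[f\circ\Psi]=\frac1{\pi m}\cdot\frac1{2\pi}\int_0^{2\pi}\cos(y-t\sin y)\,\mathrm dy\ge\frac1{\pi m}\Big(\frac t2-\frac{t^2}4\Big)\ge\frac t{4\pi m}.
\]
With \eqref{eq:small} we conclude
\[
\W(\P^*,\P^{\hat G_n(Z)})\ge\nu_w[f\circ H]\ge\frac t{4\pi m}-2A\eps\ge\frac t{8\pi m}=\frac{\sqrt{\eta L}}{8\pi}\,m^{-1}n^{-1/(2k)}.
\]
Decreasing $c$ once more if necessary completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nocopy}]
Let $\rho=\eps/16$. Call $X_i$ isolated if all other observations have distance at least $4\rho$ from it. This fails with probability at most $n(8\rho)^k\le1/8$. By Markov's inequality, at least $n/2$ observations are isolated with probability at least $3/4$.

Let $G\in\cL(R)$, let $\Q=\P^{G(Z)}$ and let $X_i$ be isolated. Since $G(\cZ)$ is connected, one of three cases occurs.
\begin{itemize}
\item The set $G(\cZ)$ is contained in the open ball of radius $\rho$ around $X_i$. This happens for at most one isolated point, which we discard.
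\item The set $G(\cZ)$ misses this ball. Then $f_i=(\rho-|\cdot-X_i|_\infty)_+$ satisfies $(\P_n-\Q)f_i=\rho/n$.
\item There is $y=G(z)$ with $|y-X_i|_\infty=\rho$. Then $f_i=-(\rho-|\cdot-y|_\infty)_+$ vanishes at all observations, and $f_i\circ G\le-\rho/2$ within distance $\rho/(2R)$ of $z$. Hence $(\P_n-\Q)f_i\ge\frac\rho2(\frac\rho{2R})^k=\frac\rho{2n}(32R)^{-k}$.
\end{itemize}
Each $f_i$ vanishes outside the open ball of radius $2\rho$ around $X_i$, and these balls are disjoint. So $f=\sum_if_i$ belongs to $\Lip(1,\rho)$, and $(\P_n-\Q)f\ge\frac\rho8(32R)^{-k}$ for $n\ge4$. For large $n$ we have $Lf\in\Lip(L,B)$, and \eqref{eq:Phi} gives $\V(\P_n,\Q)\ge\frac{L\rho}{16}(32R)^{-k}-\frac14L^2\rho^2\ge c\,\eps$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:minimax}]
We use Assouad's method. By embedding $\cZ$ into the first $k$ coordinates and projecting the estimator onto them, we may assume $d=k$. The maps $F_\pm(z)=z\pm\frac12\dist(z,\partial\cZ)e_1$ belong to $\cL(3/2)$, fix the boundary and map the open cube into itself. The laws $\mu_\pm$ of $F_\pm(Z)$ have different means. Hence there is $f\in\Lip(1)$ with compact support in the open cube such that $\gamma\coloneqq\mu_+f-\mu_-f>0$.

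Partition $\cZ$ into $q^k$ cubes $C=x_C+q^{-1}\cZ$, where $q=\lceil(2n)^{1/k}\rceil$. Put $f_C(x)=q^{-1}f(q(x-x_C))$ on $C$ and $f_C=0$ elsewhere. For signs $\omega=(\omega_C)$ let $G_\omega\in\cL(3/2)$ act on each $C$ as the rescaled map $F_{\omega_C}$. All signed sums of the $f_C$ are $1$-Lipschitz, so
\[
\W(\P^{G_\omega(Z)},\hat\P)\ge\sum_C\big|\hat\P f_C-q^{-k-1}\mu_{\omega_C}f\big| .
\]
Draw $\omega$ uniformly at random. At least $q^k/2$ cubes contain no observation, and conditionally on the sample their signs remain uniform. Each of these cubes contributes at least $q^{-k-1}\gamma/2$ in conditional expectation. The average risk is therefore at least $\gamma/(4q)$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem[Ajtai et~al.(1984)]{akt} M.~Ajtai, J.~Koml\'os and G.~Tusn\'ady. On optimal matchings. \textit{Combinatorica} 4, 1984.
\bibitem[Arjovsky et~al.(2017)]{arjovsky} M.~Arjovsky, S.~Chintala and L.~Bottou. Wasserstein generative adversarial networks. \textit{ICML}, 2017.
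\bibitem[Asatryan et~al.(2020)]{asatryan} H.~Asatryan, H.~Gottschalk, M.~Lippert and M.~Rottmann. A convenient infinite dimensional framework for generative adversarial learning. arXiv:2011.12087, 2020.
\bibitem[Azadi et~al.(2019)]{azadi} S.~Azadi, C.~Olsson, T.~Darrell, I.~Goodfellow and A.~Odena. Discriminator rejection sampling. \textit{ICLR}, 2019.
\bibitem[Bailey and Telgarsky(2018)]{bailey} B.~Bailey and M.~Telgarsky. Size-noise tradeoffs in generative networks. \textit{NeurIPS}, 2018.
\bibitem[Biau et~al.(2020)]{biau} G.~Biau, B.~Cadre, M.~Sangnier and U.~Tanielian. Some theoretical properties of GANs. \textit{Ann. Statist.} 48, 2020.
\bibitem[Birg\'e and Massart(1993)]{birge} L.~Birg\'e and P.~Massart. Rates of convergence for minimum contrast estimators. \textit{Probab. Theory Related Fields} 97, 1993.
\bibitem[Birrell(2025)]{birrell25} J.~Birrell. Statistical error bounds for GANs with nonlinear objective functionals. \textit{Trans. Mach. Learn. Res.}, 2025. arXiv:2406.16834.
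\bibitem[Birrell et~al.(2022)]{birrell22} J.~Birrell, P.~Dupuis, M.~A. Katsoulakis, Y.~Pantazis and L.~Rey-Bellet. $(f,\Gamma)$-divergences: Interpolating between $f$-divergences and integral probability metrics. \textit{J. Mach. Learn. Res.} 23, 2022.
\bibitem[Chakraborty and Bartlett(2024)]{chakraborty} S.~Chakraborty and P.~L. Bartlett. On the statistical properties of generative adversarial models for low intrinsic data dimension. arXiv:2401.15801, 2024.
\bibitem[Dudley(1969)]{dudley} R.~M. Dudley. The speed of mean Glivenko-Cantelli convergence. \textit{Ann. Math. Statist.} 40, 1969.
\bibitem[Farnia and Tse(2018)]{farnia} F.~Farnia and D.~Tse. A convex duality framework for GANs. \textit{NeurIPS}, 2018.
\bibitem[Goodfellow et~al.(2014)]{goodfellow} I.~Goodfellow, J.~Pouget-Abadie, M.~Mirza, B.~Xu, D.~Warde-Farley, S.~Ozair, A.~Courville and Y.~Bengio. Generative adversarial nets. \textit{NeurIPS}, 2014.
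\bibitem[Huang et~al.(2022)]{huang} J.~Huang, Y.~Jiao, Z.~Li, S.~Liu, Y.~Wang and Y.~Yang. An error analysis of generative adversarial networks for learning distributions. \textit{J. Mach. Learn. Res.} 23, 2022.
\bibitem[Husain et~al.(2026)]{husain} H.~Husain, V.~De~Bortoli and R.~Nock. Seasoning generative models for a generalization aftertaste. arXiv:2603.18817, 2026.
\bibitem[Issenhuth et~al.(2021)]{issenhuth} T.~Issenhuth, U.~Tanielian, D.~Picard and J.~Mary. Latent reweighting, an almost free improvement for GANs. arXiv:2110.09803, 2021.
\bibitem[Kunkel and Trabs(2024)]{kunkel} L.~Kunkel and M.~Trabs. A Wasserstein perspective of Vanilla GANs. arXiv:2403.15312, 2024. Published in \textit{Neural Networks}; we use the numbering of the preprint.
\bibitem[Liu and Chaudhuri(2018)]{liu} S.~Liu and K.~Chaudhuri. The inductive bias of restricted $f$-GANs. arXiv:1809.04542, 2018.
\bibitem[McShane(1934)]{mcshane} E.~J. McShane. Extension of range of functions. \textit{Bull. Amer. Math. Soc.} 40, 1934.
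\bibitem[Perekrestenko et~al.(2020)]{perekrestenko} D.~Perekrestenko, S.~M\"uller and H.~B\"olcskei. Constructive universal high-dimensional distribution generation through deep ReLU networks. \textit{ICML}, 2020.
\bibitem[Puchkin et~al.(2024)]{puchkin} N.~Puchkin, S.~Samsonov, D.~Belomestny, E.~Moulines and A.~Naumov. Rates of convergence for density estimation with generative adversarial networks. \textit{J. Mach. Learn. Res.} 25, 2024.
\bibitem[Qin et~al.(2020)]{qin} Y.~Qin, N.~Mitra and P.~Wonka. How does Lipschitz regularization influence GAN training? \textit{ECCV}, 2020. arXiv:1811.09567.
\bibitem[Rosenblatt(1952)]{rosenblatt} M.~Rosenblatt. Remarks on a multivariate transformation. \textit{Ann. Math. Statist.} 23, 1952.
\bibitem[Schreuder et~al.(2021)]{schreuder} N.~Schreuder, V.-E. Brunel and A.~Dalalyan. Statistical guarantees for generative models without domination. \textit{ALT}, 2021.
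\bibitem[St\'ephanovitch et~al.(2023)]{stephanovitch} A.~St\'ephanovitch, E.~Aamari and C.~Levrard. Wasserstein GANs are minimax optimal distribution estimators. arXiv:2311.18613, 2023.
\bibitem[Struwe(1988)]{struwe} M.~Struwe. The existence of surfaces of constant mean curvature with free boundaries. \textit{Acta Math.} 160, 1988.
\bibitem[Tang and Yang(2023)]{tang} R.~Tang and Y.~Yang. Minimax rate of distribution estimation on unknown submanifolds under adversarial losses. \textit{Ann. Statist.} 51, 2023.
\bibitem[Vardanyan et~al.(2024)]{vardanyan} E.~Vardanyan, S.~Hunanyan, T.~Galstyan, A.~Minasyan and A.~Dalalyan. Statistically optimal generative modeling with maximum deviation from the empirical distribution. \textit{ICML}, 2024.
\end{thebibliography}
\end{document}
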